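\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\begin{document}

\title{Infinite horizon optimal control under $G$-expectation: sharp conditions on the discount and on $G$}
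\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study recursive optimal control with infinite horizon driven by $G$-Brownian motion, without assuming that the state equation is dissipative or that $G$ is non-degenerate. The value function satisfies the dynamic programming principle, and is the unique viscosity solution with growth of order $p$ of the Hamilton-Jacobi-Bellman-Isaacs (HJBI) equation, under two conditions: the discount exceeds the growth exponent of the $p$-th moment of the state, and the $G$-Brownian motion is non-degenerate in at least one direction. Both conditions are necessary for the result to hold for all data. Without the second one, every quasi-continuous event is trivial, and dynamic programming fails even for smooth dissipative data and a convex control set.
\end{abstract}

\textbf{MSC-classification}: 93E20, 60H10, 49L25, 60G65

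\section{Introduction}
Control problems whose cost solves a backward stochastic differential equation (BSDE) go back to Peng \cite{P92}, who proved a dynamic programming principle (DPP) for them. Under volatility uncertainty the noise is a $G$-Brownian motion \cite{P19}, and the cost solves a $G$-BSDE in the sense of Hu, Ji, Peng and Song \cite{HJPS}. Admissible controls are then quasi-continuous, so they cannot be pasted along arbitrary events. Hu and Ji \cite{HJ} overcame this on a finite horizon by their ``implied partition'' method.

The infinite horizon was treated by Hu and Wang \cite{HW}. With summation over repeated indices, their system is
\begin{align}
X_t&=x+\int_0^tb(X_s,u_s)ds+\int_0^th_{ij}(X_s,u_s)d\langle B^i,B^j\rangle_s+\int_0^t\sigma(X_s,u_s)dB_s,\label{gsde}\\
Y_t&=Y_T+\int_t^Tf(X_s,Y_s,Z_s,u_s)ds+\int_t^Tg_{ij}(X_s,Y_s,Z_s,u_s)d\langle B^i,B^j\rangle_s\nonumber\\
&\quad-\int_t^TZ_sdB_s-(K_T-K_t),\qquad 0\le t\le T<\infty.\label{gbsde}
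\end{align}
They proved that $V(x)=\inf_uY_0$ satisfies the DPP and is the unique viscosity solution with quadratic growth of
\begin{equation}\label{hw}
\inf_{a\in U}\big[G\big(\sigma^\top\partial^2_{xx}V\sigma+2(\langle\partial_xV,h_{ij}\rangle+g_{ij})_{i,j}\big)+\langle\partial_xV,b\rangle+f\big]=0,
\end{equation}
where $f$ and $g_{ij}$ are evaluated at $(x,V,\partial_xV\sigma,a)$. Their generator is Lipschitz in $(y,z,u)$, locally Lipschitz in $x$, and decreasing in $y$ at a rate $\mu>0$. They also require that $G$ be non-degenerate, and that \eqref{gsde} be dissipative at a rate $\eta>(1+\bar\sigma^2)\alpha_1\alpha_2$. Here $\alpha_1,\alpha_2$ are the Lipschitz constants of $\sigma$ in $x$ and of $(f,g)$ in $z$, and $\bar\sigma^2$ is the largest variance rate. The last condition excludes even $X=x+B$.

Our purpose is to find the exact range of this theorem. We fix a growth order $p\ge0$ and allow generators that are merely continuous in $(x,y,u)$. Let $\lambda_p\ge0$ be the largest exponential growth rate of the $p$-th moment of $X$, defined in \eqref{lambda}. Consider the condition
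\begin{description}
\item[(N)] there is $e\in\R^d$ with $G(-ee^\top)<0$,
\end{description}
which says that the scalar process $\langle e,B\rangle$ is non-degenerate. We prove the following.
\begin{itemize}
\item If $\mu>\lambda_p$ and (N) holds, the costs have growth of order $p$ uniformly in the control, and $V$ satisfies the DPP and is the unique viscosity solution with that growth. If Borel step controls are used in place of quasi-continuous ones, (N) is not needed (Theorems \ref{cost}, \ref{dpp} and \ref{main}).
\item If $\mu\le\lambda_p$, the bound on the costs fails for some generator. When there is no control, or no volatility uncertainty, there is moreover a generator whose equation has no solution with growth of order $p$ (Theorem \ref{threshold}).
\item For every $G\not\equiv0$ that violates (N), there are smooth dissipative data with $U=[-1,1]$ for which the DPP is false and $V$ is not a viscosity solution (Theorem \ref{failure}).
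\end{itemize}
In terms of the constants of \cite{HW}, the rate $\eta$ may be any real number with
\begin{equation}\label{range}
\mu+2\eta>2(1\vee\bar\sigma^2)\alpha_1\alpha_2,
\end{equation}
and this range cannot be enlarged (Corollary \ref{cor} and Example \ref{ex}).

Two finite horizon results are closely related. Li \cite{Li} proved the DPP for a non-recursive cost when one coordinate of $B$ is non-degenerate, which is (N) up to a change of basis. That paper motivates the assumption by the lack of quasi-continuous indicators of intervals, but to our knowledge its necessity for the DPP had not been proved. Tang \cite{Tang} treated generators that are monotone and uniformly continuous in $y$, for non-degenerate $G$. On the infinite horizon, Lin, Sun and Wang \cite{LSW} solved uncontrolled $G$-BSDEs with generators quadratic in $z$, a case that we do not cover; see \cite{LRTY} for second order BSDEs with random horizon. For games without volatility uncertainty, uniqueness is proved in \cite{HuangWei} among bounded solutions, and in \cite{LWW} among solutions of linear growth under a Lyapunov condition. Such conditions are a familiar way to obtain comparison for unbounded solutions; see also \cite{DFKN}.

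Several of our tools are known. We write the cost as a supremum of classical BSDEs, following \cite{STZ12}, and linearize as in \cite{BH}. The proof of the DPP uses a time discretization in the manner of \cite{FS} and the convergence method of \cite{BS}. The necessity of $\mu>\lambda_p$ is an analogue of Datko's theorem \cite{Datko}. The necessity of (N) rests on a new intermediate value inequality for quasi-continuous random variables (Theorem \ref{ivp}). Its proof was suggested by the stochastic representation of mean curvature flow \cite{BCQ,ST}.

Section 2 collects preliminaries and Section 3 sets up the problem. Section 4 deals with the continuity and approximation of the value function, and Section 5 with the DPP and the HJBI equation. Section 6 shows that the two conditions are sharp. The appendix treats the $G$-BSDE \eqref{gbsde} and the finite horizon problem.

\section{Preliminaries}
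\subsection{$G$-Brownian motion}
We refer to \cite{P19} for the notions in this subsection. Let $\Omega=C_0([0,\infty);\R^d)$, with canonical process $B$ and raw filtration $(\mathcal F_t)$. Let
\[
G(A)=\tfrac12\max_{Q\in\Gamma}\tr[AQ],
\]
where $\Gamma\ne\{0\}$ is a nonempty compact convex set of nonnegative definite symmetric $d\times d$ matrices. We call $G$ non-degenerate if every $Q\in\Gamma$ is invertible. The $G$-expectation and its conditional version are denoted by $\hE$ and $\hE_t$.

The space $L_{ip}(\Omega_t)$ consists of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$, and $L^q_G(\Omega_t)$ is its completion under $\hE[|\cdot|^q]^{1/q}$. The space $L_G^q(\Omega)$ is defined in the same way with no restriction on $s$. The space $M^q_G(0,T)$ is the completion, under $\hE[\int_0^T|\cdot|^qdt]^{1/q}$, of the adapted step processes with coefficients in $L_{ip}$. Its elements have progressively measurable versions.

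Let $W$ be the $d$-dimensional coordinate process on Wiener space, with law $P$, expectation $E$ and completed filtration $(\cG_t)$. Let $\cA$ be the set of $\Gamma$-valued progressively measurable processes on this space, and put $B^Q=\int_0^\cdot Q_s^{1/2}dW_s$ for $Q\in\cA$. Let $\cA(t,Q)$ consist of the processes in $\cA$ that equal $Q$ on $[0,t)$.

\begin{theorem}[\cite{DHP}; see also \cite{STZ11}]\label{rep}
For $\xi\in L^1_G(\Omega)$, $t\ge0$ and $Q\in\cA$,
\[
\hE[\xi]=\sup_{Q'\in\cA}E[\xi(B^{Q'})],\qquad
\hE_t[\xi](B^Q)=\esssup_{Q'\in\cA(t,Q)}E[\xi(B^{Q'})|\cG_t]\quad a.s.
\]
\end{theorem}
We use the first formula to define $\hE[\xi]$ for every Borel $\xi\ge0$. An inequality between elements of $L_G^1(\Omega)$ holds quasi-surely (q.s.) if and only if it holds a.s. along every $B^Q$.

\subsection{$G$-BSDEs and classical BSDEs}
Let $\mathfrak S^2_G(0,T)$ be the solution space of \cite{HJPS}: $Y$ belongs to the space $S^2_G(0,T)$ of continuous processes, $Z\in M_G^2(0,T)$, and $K$ is a decreasing $G$-martingale with $K_0=0$ and $K_T\in L^2_G(\Omega_T)$.

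\begin{theorem}[\cite{HJPS}]\label{hjps}
Let $G$ be non-degenerate and $q>2$. A $G$-BSDE on $[0,T]$ has a unique solution in $\mathfrak S^2_G(0,T)$ if its terminal value is in $L^q_G(\Omega_T)$ and its generators are uniformly Lipschitz in $(y,z)$ and belong to $M^q_G(0,T)$ for each $(y,z)$.
\end{theorem}

Fix $\mu>0$ and a continuous function $\ell:\R^d\times\Gamma\to[0,\infty)$ that is a seminorm in its first variable. The sets
\[
\Theta(Q)=\{\theta\in\R^d:\langle\theta,\zeta\rangle\le\ell(\zeta,Q)\text{ for all }\zeta\}
\]
are convex, symmetric and uniformly bounded. For $Q\in\cA$, let $\Theta[Q]$ be the set of progressively measurable $\theta$ with $\theta_s\in\Theta(Q_s)$. On a finite horizon, $E^\theta$ denotes expectation under the Girsanov measure for which $W-\int\theta\,ds$ is a Brownian motion. The densities are bounded in every $L^q(P)$, uniformly in $\theta$.

\begin{lemma}\label{lin}
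Let $Q\in\cA$ and let $\Phi$ be a random generator such that
\begin{gather*}
(\Phi(s,y,\zeta)-\Phi(s,y',\zeta))(y-y')\le-\mu|y-y'|^2,\\
|\Phi(s,y,\zeta)-\Phi(s,y,\zeta')|\le\ell(\zeta-\zeta',Q_s).
\end{gather*}
Let $(y,\zeta)$ and $(y',\zeta')$ be square integrable, with
$-dy=\Phi(s,y,\zeta)ds-\zeta dW$ and $-dy'=\varphi_sds-\zeta'dW$ on $[0,T]$. Put $\Delta_s=\Phi(s,y'_s,\zeta'_s)-\varphi_s$. Then for some $\theta\in\Theta[Q]$ and all $t\le T$,
\[
(y_t-y'_t)^\pm\le E^\theta\Big[e^{-\mu(T-t)}(y_T-y'_T)^\pm+\int_t^Te^{-\mu(s-t)}\Delta_s^\pm ds\,\Big|\,\cG_t\Big].
\]
\end{lemma}
\begin{proof}
Choose measurably a point of $\Theta(Q_s)$ whose product with $\zeta_s-\zeta'_s$ is $\ell(\zeta_s-\zeta_s',Q_s)$. Multiplying it by a number in $[-1,1]$ gives $\theta_s\in\Theta(Q_s)$ with
\[
\Phi(s,y'_s,\zeta_s)-\Phi(s,y'_s,\zeta'_s)=\langle\theta_s,\zeta_s-\zeta'_s\rangle.
\]
Apply Tanaka's formula to $e^{-\mu s}(y_s-y_s')^\pm$, use the monotonicity in $y$, and take the conditional expectation under $E^\theta$.
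\end{proof}

\section{Formulation of the problem}
Let $U$ be a nonempty compact subset of a Euclidean space.

\begin{definition}
Let $\cU^b$ be the set of all $U$-valued progressively measurable processes on $\Omega$. Such a process is an \emph{admissible control}, written $u\in\cU$, if it belongs to $M^2_G(0,T)$ for every $T$. It is a \emph{step control}, written $u\in\cU^s$, if it is constant in time on each interval $[t_i,t_{i+1})$ of a deterministic grid $0=t_0<t_1<\cdots$ with $t_i\to\infty$.
\end{definition}
The class $\cU$ is the one used in \cite{HJ,HW,Li,Tang}. Step controls need not be quasi-continuous.

Put $w_q(x)=(1+|x|^2)^{q/2}$ and $\|\phi\|_q=\sup|\phi|/w_q$. Let $\cC_q$ be the space of continuous functions on $\R^n$ with $\|\phi\|_q<\infty$, and let $\cC_{pol}=\bigcup_q\cC_q$. We fix $p\ge0$ and write $w=w_p$. The letter $C$ denotes constants that may change from line to line. The following assumptions are in force throughout.
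\begin{description}
\item[(A1)] The functions $b$, $h_{ij}=h_{ji}$ and $\sigma$ are continuous on $\R^n\times U$, and Lipschitz in $x$ uniformly in $a\in U$.
\item[(A2)] The generator $F:\R^n\times\R\times\R^d\times U\times\Gamma\to\R$ is continuous and, for some $m$,
\[
|F(x,0,0,a,Q)|\le Cw(x),\qquad|F(x,y,0,a,Q)|\le C(1+|x|+|y|)^m.
\]
\item[(A3)] For all values of the arguments,
\begin{gather*}
(F(x,y,\zeta,a,Q)-F(x,y',\zeta,a,Q))(y-y')\le-\mu|y-y'|^2,\\
|F(x,y,\zeta,a,Q)-F(x,y,\zeta',a,Q)|\le\ell(\zeta-\zeta',Q).
\end{gather*}
\end{description}
For non-degenerate $G$, equation \eqref{gbsde} corresponds to
\begin{equation}\label{gtype}
F(x,y,\zeta,a,Q)=f(x,y,\zeta Q^{-1/2},a)+Q^{ij}g_{ij}(x,y,\zeta Q^{-1/2},a).
\end{equation}

Set $\bar b(x,a,Q)=b(x,a)+Q^{ij}h_{ij}(x,a)$ and $\Sigma(x,a,Q)=\sigma(x,a)Q^{1/2}$, and define
\[
\cL^{a,Q}\psi=\tfrac12\tr[\Sigma\Sigma^\top\partial^2_{xx}\psi]+\langle\partial_x\psi,\bar b\rangle,\qquad
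\cL^*\psi=\max_{a,Q}\{\cL^{a,Q}\psi+\ell(\partial_x\psi\Sigma,Q)\}.
\]
For $u\in\cU^b$, $Q\in\cA$ and $\phi\in\cC_{pol}$, put $a_s=u_s(B^Q)$ and consider
\begin{equation}\label{fb}
\begin{cases}
dX_s=\bar b(X_s,a_s,Q_s)ds+\Sigma(X_s,a_s,Q_s)dW_s,&X_0=x,\\
-dy_s=F(X_s,y_s,\zeta_s,a_s,Q_s)ds-\zeta_sdW_s,&y_T=\phi(X_T).
\end{cases}
\end{equation}
The backward equation is continuous and monotone in $y$ with polynomial growth, and Lipschitz in $\zeta$. Hence it has a unique square integrable solution \cite{BDHPS}, denoted by $y^{x,u,Q}[T,\phi]$. For $u\in\cU$, the process $X$ is the solution of \eqref{gsde} evaluated along $B^Q$, and that solution at time $t$ lies in every $L^q_G(\Omega_t)$. The backward semigroup is
\[
\GG^{x,u}_T[\phi]=\sup_{Q\in\cA}y_0^{x,u,Q}[T,\phi].
\]

We shall use the usual flow property (see \cite{CTT} for this conditioning argument). Fix the path of $W$ on $[0,t]$. For almost every such path, the solution of \eqref{fb} after time $t$ solves the same system started from $X_t$ with the shifted $u$ and $Q$. These again belong to $\cU^b$ and $\cA$, and a shifted $\theta\in\Theta[Q]$ belongs to $\Theta[\cdot]$ of the shifted $Q$.

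The growth exponent is defined by
\begin{equation}\label{lambda}
M(t)=\sup_{x,\,u\in\cU^b,\,Q\in\cA,\,\theta\in\Theta[Q]}\frac{E^\theta[w(X_t)]}{w(x)},\qquad
\lambda_p=\inf_{t>0}\frac{\log M(t)}t.
\end{equation}
It depends on the generator only through $p$ and $\ell$.

\begin{lemma}\label{growth}
We have $1\le M(t)\le e^{Ct}$ and
\begin{equation}\label{cond}
E^\theta[w(X_{t+s})|\cG_t]\le M(s)w(X_t).
\end{equation}
For each $\lambda>\lambda_p$, $M(t)\le C_\lambda e^{\lambda t}$. If $\cL^*w\le\lambda w+C$ for some $\lambda\ge0$, then $\lambda_p\le\lambda$.
\end{lemma}
\begin{proof}
Taking $x=0$ gives $M\ge1$. Under $E^\theta$ the drift of $w(X)$ is at most $\cL^*w(X)$, and $\cL^*w\le Cw$ by (A1). Gronwall's lemma gives $M(t)\le e^{Ct}$, and also $M(t)\le e^{\lambda t}(1+Ct)$ under the last hypothesis. The flow property gives \eqref{cond}, so $M(t+s)\le M(t)M(s)$. Therefore $t^{-1}\log M(t)\to\lambda_p$, which implies the remaining claims.
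\end{proof}

\begin{theorem}\label{cost}
Assume $\mu>\lambda_p$ and let $0<\kappa<\mu-\lambda_p$. For $u\in\cU^b$ the cost $J(x,u)=\lim_{T\to\infty}\GG^{x,u}_T[0]$ exists. There is a constant $C$, independent of $x,u,T$ and $\phi\in\cC_p$, such that $|J(x,u)|\le Cw(x)$ and
\begin{equation}\label{rate}
|\GG_T^{x,u}[\phi]-J(x,u)|\le C(1+\|\phi\|_p)e^{-\kappa T}w(x).
\end{equation}
\end{theorem}
\begin{proof}
We have $e^{-\mu t}M(t)\le Ce^{-\kappa t}$. Lemma \ref{lin} with $y'=0$, together with \eqref{cond}, gives $|y_t[T,0]|\le Cw(X_t)$ for all $t\le T$. For $T'\ge T$, the processes $y[T',0]$ and $y[T,\phi]$ solve the same equation on $[0,T]$, and their values at $T$ differ by at most $(C+\|\phi\|_p)w(X_T)$. By Lemma \ref{lin} again,
\[
|y_0[T',0]-y_0[T,\phi]|\le C(1+\|\phi\|_p)e^{-\kappa T}w(x).
\]
Take suprema over $Q$. The case $\phi=0$ shows that the limit exists, and $T'\to\infty$ gives \eqref{rate}.
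\end{proof}

For any $G$, the generator $F=-\mu y+\psi(x,a)$ gives the discounted cost $J=\hE[\int_0^\infty e^{-\mu t}\psi(X_t,u_t)dt]$. The next theorem, proved in the appendix, shows that $J$ also extends the cost of \cite{HW}.

\begin{theorem}\label{gbsdethm}
Assume that $G$ is non-degenerate, $\mu>\lambda_p$, and $F$ is given by \eqref{gtype}, where $f$ and $g_{ij}=g_{ji}$ are continuous, uniformly Lipschitz in $(y,z)$, and of polynomial growth. For $u\in\cU$, equation \eqref{gbsde} has a unique solution in $\bigcap_T\mathfrak S^2_G(0,T)$ such that, for some $C$, $|Y_t|\le Cw(X_t)$ q.s. for all $t$. Moreover $Y_0=J(x,u)$.
\end{theorem}

When $\mu>\lambda_p$, we define the value functions
\[
V(x)=\inf_{u\in\cU}J(x,u),\qquad V^s(x)=\inf_{u\in\cU^s}J(x,u).
\]
Their Hamiltonian is
\[
\cH(x,r,q,A)=\min_{a\in U}\max_{Q\in\Gamma}\big\{\tfrac12\tr[\Sigma\Sigma^\top A]+\langle q,\bar b\rangle+F(x,r,q\Sigma,a,Q)\big\}.
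\]
We abbreviate $\cH[v]=\cH(x,v,\partial_xv,\partial^2_{xx}v)$. For the generator \eqref{gtype}, the equation $\cH[V]=0$ is \eqref{hw}. Viscosity solutions are understood as in \cite{CIL}, with subsolutions satisfying $\cH[v]\ge0$.

\section{Regularity of the value function}
Lemma \ref{growth} applies with any exponent in place of $p$. Combined with Lemma \ref{lin}, it gives for $q\ge p$
\begin{equation}\label{apriori}
|y_t^{x,u,Q}[T,\phi]|\le e^{CT}(\|\phi\|_q+CT)w_q(X_t).
\end{equation}

\begin{lemma}\label{stab}
Fix $T$ and $\phi\in\cC_{pol}$. Let $(x_k)$ and $(\tilde x_k)$ be bounded, and let $u^k,\tilde u^k\in\cU^b$ and $Q^k\in\cA$ satisfy
\[
|x_k-\tilde x_k|+E\int_0^T|u^k_s-\tilde u^k_s|(B^{Q^k})\,ds\to0.
\]
Then the corresponding states satisfy $E\sup_{s\le T}|X^k_s-\tilde X^k_s|^2\to0$, and
\[
y_0^{x_k,u^k,Q^k}[T,\phi]-y_0^{\tilde x_k,\tilde u^k,Q^k}[T,\phi]\to0.
\]
\end{lemma}
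\begin{proof}
All moments of $\sup_s|X^k_s|$ and $\sup_s|\tilde X^k_s|$ are bounded in $k$. The first claim follows from Gronwall's lemma and the local uniform continuity of the coefficients.

By \eqref{apriori}, the $y$-components also have bounded moments. By It\^o's formula for $|y|^2$, the $\zeta$-components are bounded in $L^2(ds\times P)$. Apply Lemma \ref{lin} to the two solutions. The process $\Delta$ is the difference of $F$ at two points that differ only in $(x,a)$. It is bounded in $L^2(ds\times P)$. It tends to zero in measure, since its arguments are bounded in measure and $F$ is locally uniformly continuous. Hence it tends to zero in $L^{3/2}$, and so does the difference of the terminal values. The Girsanov densities are bounded in $L^3$, so H\"older's inequality concludes.
\end{proof}

Call a random vector \emph{elementary at time $t$} if it is a finite sum $\sum_jx_j\mathbf 1_{A_j}$, where the $A_j$ partition $\Omega$ and $\mathbf 1_{A_j}\in L^1_G(\Omega_t)$. The next lemma is a form of the implied partition of \cite{HJ,Li}, whose key estimate comes from \cite{HWZ}. We include a short proof.

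\begin{lemma}\label{partition}
Under \emph{(N)}, the vectors that are elementary at time $t$ are dense in $L^1_G(\Omega_t;\R^n)$.
\end{lemma}
\begin{proof}
We may take $t>0$. Products of indicators in $L^1_G(\Omega_t)$ stay in that space, so we may take $n=1$. By density, it suffices to treat $\xi\in L_{ip}(\Omega_{t-\delta})$ with $\delta>0$ as small as we please.

Let $c_1>0$ and $c_2$ be the minimum and maximum of $e^\top Qe$ on $\Gamma$. Put $\xi'=\xi+\langle e,B_t-B_{t-\delta}\rangle$, so that $\hE|\xi'-\xi|\le\sqrt{c_2\delta}$. For $\rho>0$ and $k=c_1/(2c_2)$, the function
\[
\psi(s,z)=(\rho^2+t-s)^{-k}\exp\Big(-\frac{z^2}{2c_2(\rho^2+t-s)}\Big)
\]
satisfies $\partial_s\psi+\frac c2\partial_{zz}^2\psi\le0$ for $c_1\le c\le c_2$. So for $r\in\R$, the process $\psi(s,\xi-r+\langle e,B_s-B_{t-\delta}\rangle)$ is a supermartingale on $[t-\delta,t]$ along each $B^Q$. This gives
\[
\hE[\mathbf 1_{\{|\xi'-r|\le\rho\}}]\le e^{1/(2c_2)}\delta^{-k}\rho^{2k}.
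\]
Letting $\rho\to0$, we see that $\mathbf 1_{\{\xi'\le r\}}$ is an $L^1_G$-limit of Lipschitz functions of $\xi'$. It remains to round $\xi'$ to a large and fine finite grid.
\end{proof}

From now on, $\cV$ denotes either $\cU^s$, or $\cU$ provided that (N) holds. Put
\[
S_t\phi(x)=\inf_{u\in\cV}\GG^{x,u}_t[\phi].
\]
The following theorem is proved in the appendix. Polynomial growth is meant uniformly on bounded time intervals.

\begin{theorem}\label{finite}
For $\phi\in\cC_{pol}$, the function $(t,x)\mapsto S_t\phi(x)$ is continuous and is the unique viscosity solution with polynomial growth of
\begin{equation}\label{par}
\partial_tv=\cH[v]\quad\text{in }(0,\infty)\times\R^n
\end{equation}
with $v(0,\cdot)=\phi$. In particular it does not depend on the choice of $\cV$.

Moreover, let $v_1$ be an upper semicontinuous subsolution and $v_2$ a lower semicontinuous supersolution of \eqref{par}, with $v_1^+$ and $v_2^-$ of polynomial growth. If $v_1\le v_2$ at $t=0$, then $v_1\le v_2$ everywhere.
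\end{theorem}

\begin{corollary}\label{reg}
Assume $\mu>\lambda_p$. Then $V,V^s\in\cC_p$ and, for $\phi\in\cC_p$,
\begin{equation}\label{conv}
\|S_T\phi-V^s\|_p\le C(1+\|\phi\|_p)e^{-\kappa T}.
\end{equation}
If \emph{(N)} holds, then $V=V^s$.
\end{corollary}
\begin{proof}
By Lemma \ref{stab} and \eqref{rate}, the functions $J(\cdot,u)$ are locally equicontinuous, so $V,V^s\in\cC_p$. Taking the infimum over $\cU^s$ in \eqref{rate} gives \eqref{conv}. Under (N), the infimum over $\cU$ gives the same bound for $V$, with the same $S_T$.
\end{proof}

\section{Dynamic programming principle and the HJBI equation}
\begin{theorem}\label{dpp}
Assume $\mu>\lambda_p$. For all $t>0$ and $x\in\R^n$,
\[
V^s(x)=\inf_{u\in\cU^s}\GG^{x,u}_t[V^s].
\]
If \emph{(N)} holds, then also $V(x)=\inf_{u\in\cU}\GG^{x,u}_t[V]$.
\end{theorem}
\begin{proof}
The functions $(t,x)\mapsto S_{T+t}0(x)$ solve \eqref{par}. By \eqref{conv}, they converge locally uniformly to $V^s(x)$ as $T\to\infty$. By the stability of viscosity solutions, $V^s$ is a time-independent solution of \eqref{par}. The uniqueness in Theorem \ref{finite} gives $S_tV^s=V^s$. Both assertions follow, since $V=V^s$ under (N).
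\end{proof}

\begin{theorem}\label{main}
Assume $\mu>\lambda_p$. Then $V^s$ is the unique viscosity solution in $\cC_p$ of
\begin{equation}\label{hjbi}
\cH(x,v,\partial_xv,\partial^2_{xx}v)=0\quad\text{in }\R^n.
\end{equation}
More precisely, $v_1\le V^s\le v_2$ for every upper semicontinuous subsolution $v_1\le Cw$ and every lower semicontinuous supersolution $v_2\ge-Cw$. If \emph{(N)} holds, the same is true of $V$.
\end{theorem}
\begin{proof}
A time-independent function is a subsolution (supersolution) of \eqref{par} exactly when it is one of \eqref{hjbi}. So the previous proof shows that $V^s$ solves \eqref{hjbi}. The comparison in Theorem \ref{finite} gives $v_1\le S_T(Cw)$ and $v_2\ge S_T(-Cw)$ for every $T$. By \eqref{conv}, both bounds tend to $V^s$ as $T\to\infty$.
\end{proof}

We now return to the setting of \cite{HW}, where $\underline\sigma^2I\le Q\le\bar\sigma^2I$ on $\Gamma$ with $\underline\sigma>0$. Assumptions (B1)--(B3) of that paper imply the following:
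\begin{itemize}
\item (A1) holds, and $\sigma$ is $\alpha_1$-Lipschitz in $x$;
\item $f$ and $g_{ij}=g_{ji}$ are continuous, Lipschitz in $y$, and of quadratic growth in $x$;
\item $|f(z)-f(z')|+\sum_{i,j}|g_{ij}(z)-g_{ij}(z')|\le\alpha_2|z-z'|$;
\item the generator \eqref{gtype} satisfies the first inequality in (A3).
\end{itemize}
Write $\hat\varphi=\varphi(x,a)-\varphi(x',a)$ for $\varphi=b,h_{ij},\sigma$. Their assumptions (B4) and (B5) state that
\begin{equation}\label{diss}
G\big(\hat\sigma^\top\hat\sigma+2(\langle x-x',\hat h_{ij}\rangle)_{i,j}\big)+\langle x-x',\hat b\rangle\le-\eta|x-x'|^2
\end{equation}
with $\eta>(1+\bar\sigma^2)\alpha_1\alpha_2$. Note that \eqref{diss} always holds for some real $\eta$.

\begin{corollary}\label{cor}
Let $G$ be non-degenerate, assume \emph{(B1)--(B3)} of \cite{HW}, and let \eqref{diss} hold with any $\eta\in\R$ that satisfies \eqref{range}. Then \eqref{gbsde} is well posed as in Theorem \ref{gbsdethm} with $p=2$. The function $V(x)=\inf_{u\in\cU}Y_0$ satisfies the DPP and is the unique viscosity solution of \eqref{hw} with quadratic growth.
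\end{corollary}
\begin{proof}
Put $\alpha=(1\vee\bar\sigma^2)\alpha_2$. Since $|Q^{ij}|\le\bar\sigma^2$, assumptions (A2) and (A3) hold with $p=2$ and $\ell(\zeta,Q)=\alpha|\zeta Q^{-1/2}|$. By \eqref{diss} with $x'=0$,
\[
\cL^*w_2\le2(\alpha\alpha_1-\eta)|x|^2+C(1+|x|).
\]
Lemma \ref{growth} gives $\lambda_2\le2(\alpha\alpha_1-\eta)^+<\mu$. Apply Theorems \ref{gbsdethm}, \ref{dpp} and \ref{main}.
\end{proof}

\begin{remark}{\upshape
Lemma \ref{growth} gives $\lambda_0=0$, so every $\mu>0$ is allowed when $F(x,0,0,a,Q)$ is bounded. It also gives $\lambda_p=0$ for all $p$ when $b,h_{ij},\sigma$ are bounded. Under the hypotheses of \cite{HW}, we have $\lambda_2=0$.}
\end{remark}

\section{Sharpness of the conditions}
\subsection{The discount}
\begin{theorem}\label{threshold}
Assume $0<\mu\le\lambda_p$.
\begin{description}
\item[(i)] The generator $F=-\mu y+\ell(\zeta,Q)+w(x)$ satisfies \emph{(A2)--(A3)}, and
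\[
\sup\{\GG^{x,u}_T[0]/w(x):T>0,\ x\in\R^n,\ u\in\cV\}=\infty.
\]
\item[(ii)] Let $F=-\lambda_py\pm(\ell(\zeta,Q)+w(x))$, with the sign $+$ if $U$ is a single point and the sign $-$ if $\Gamma$ is a single point. Then $F$ satisfies \emph{(A2)--(A3)}, and \eqref{hjbi} has no viscosity solution in $\cC_p$.
\end{description}
\end{theorem}
\begin{proof}
Put
\[
I_\mu(T,x)=\sup_{u\in\cU^b,\,Q,\,\theta}E^\theta\int_0^Te^{-\mu t}w(X_t)dt.
\]

{\bf Step 1:} We show that $\sup_{T,x}I_\mu(T,x)/w(x)=\infty$. The function $N(t)=e^{-\mu t}M(t)$ is locally bounded, and $N\ge1$ by \eqref{lambda}. There are $c>0$ and arbitrarily large $T$ with $N(T)\ge c\sup_{[0,T]}N$. If $N$ is bounded, take $c=1/\sup N$. Otherwise, take $c=1/2$ and a point of $[0,j]$ where $N$ exceeds half of its supremum on $[0,j]$, with $j$ large.

For such a $T$, choose $x,u,Q,\theta$ with $e^{-\mu T}E^\theta[w(X_T)]\ge\frac12N(T)w(x)$. By \eqref{cond}, for every $t\le T$,
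\[
e^{-\mu t}E^\theta[w(X_t)]\ge\frac{N(T)}{2N(T-t)}w(x)\ge\frac c2w(x).
\]
Hence $I_\mu(T,x)\ge cTw(x)/2$.

{\bf Step 2:} The supremum defining $I_\mu$ may be restricted to $u\in\cV$. Indeed, fix $Q$ and $\theta$. Under the single law of $B^Q$, any $u\in\cU^b$ is an $L^1$-limit on $[0,T]$ of step processes with coefficients in $L_{ip}$. Under (N), Lemma \ref{partition} lets us take the coefficients elementary. Replacing each value by a nearest point of $U$, chosen measurably, at most doubles the distance to $u$ and produces controls in $\cV$. By Lemma \ref{stab}, the states converge.

{\bf Step 3:} For the generator in (i), we have $\ell(\zeta,Q_s)\ge\langle\theta_s,\zeta\rangle$ for all $\theta\in\Theta[Q]$. Therefore $y_0[T,0]\ge E^\theta\int_0^Te^{-\mu t}w(X_t)dt$, and (i) follows from Steps 1 and 2.

For (ii), suppose that $v\in\cC_p$ is a solution, and take $\varepsilon>0$ with $\varepsilon\|v\|_p\le1/2$. Then $v$ also solves the equation with generator $F+\varepsilon(v(x)-y)$. This generator satisfies (A2)--(A3) with discount $\lambda_p+\varepsilon$, so by Theorem \ref{main}, $v$ is its value function $V^s$. For this generator, $\pm y$ solves the BSDE with generator
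\[
-(\lambda_p+\varepsilon)y+\ell(\zeta,Q)+(w\pm\varepsilon v)(x),
\]
and $w\pm\varepsilon v\ge w/2$. If $U$ is a point, $v$ is the limit as $T\to\infty$ of $\sup_Qy_0[T,0]$. If $\Gamma$ is a point, $-v$ is the limit of $\sup_u(-y_0[T,0])$. In both cases the argument for (i) gives
\[
\tfrac12I_{\lambda_p+\varepsilon}(T,x)\le\pm v(x)\le\|v\|_pw(x)
\]
for all $T$ and $x$. Letting $\varepsilon\to0$ contradicts Step 1 with $\mu=\lambda_p$.
\end{proof}

\begin{remark}{\upshape
Thus $\mu>\lambda_p$ is equivalent to the validity, for all generators, of the bound $|\GG_T^{x,u}[0]|\le Cw(x)$. If $U$ or $\Gamma$ is a point, it is also equivalent to the solvability of \eqref{hjbi} in $\cC_p$ for all generators. When neither is a point, we do not claim this second equivalence.}
\end{remark}

\begin{example}\label{ex}{\upshape
Condition \eqref{range} is optimal for all values of the constants. Let $n=d=1$, $\Gamma=[\underline\sigma^2,\bar\sigma^2]$, and let $U$ be a point. Take $h=0$, $\sigma(x)=\alpha_1x$ and $b(x)=-(\eta+\bar\sigma^2\alpha_1^2/2)x$, so that \eqref{diss} holds. With $z=\zeta Q^{-1/2}$, let $\ell=\alpha_2|z|$ if $\bar\sigma\le1$, and $\ell=\alpha_2Q|z|$ otherwise.

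Put $\alpha=(1\vee\bar\sigma^2)\alpha_2$. For $Q\equiv\bar\sigma^2$ and $\theta\equiv\alpha/\bar\sigma$ we get $E^\theta[X_t^2]=x^2e^{2(\alpha\alpha_1-\eta)t}$. So $\lambda_2\ge\mu$ whenever \eqref{range} fails. The generator of Theorem \ref{threshold}(ii) is then of the form \eqref{gtype}, with the term $\alpha_2|z|$ placed in $f$ or in $g$. It satisfies (B1)--(B3) of \cite{HW}, and \eqref{hw} has no viscosity solution with quadratic growth.}
\end{example}

\subsection{The function $G$}
Condition (N) fails exactly when, for every $q\in\R^d$, some $Q\in\Gamma$ has $q^\top Qq=0$. Examples are $\Gamma=[0,\bar\sigma^2]$ for $d=1$, and $\Gamma=\{Q\ge0:\tr Q=1\}$ for $d\ge2$. In the second example the noise never vanishes.

We need a classical fact on quasilinear equations \cite{LSU,Lieb}. Let $A(q)$ be a smooth, uniformly positive definite, symmetric matrix function that is constant for large $|q|$. For bounded Lipschitz $\varphi$, the problem
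\begin{equation}\label{ql}
\partial_tv+\tfrac12\tr[A(\partial_xv)\partial^2_{xx}v]=0,\qquad v(T,\cdot)=\varphi,
\end{equation}
has a unique bounded solution that is continuous on $[0,T]\times\R^d$ and of class $C^{1,2}$ for $t<T$. The map $\varphi\mapsto v$ does not increase distances in the supremum norm. By translation invariance, it therefore preserves Lipschitz bounds.

\begin{theorem}\label{ivp}
Suppose that \emph{(N)} fails. Let $\phi\in C_b^2(\R)$ satisfy $\phi\ge0$ and $\phi(0)=1$. Then for every $\xi\in L^1_G(\Omega)$,
\begin{equation}\label{ivpineq}
\hE[\phi(\xi)]\ge\min\big\{\hE[\xi^+\wedge1],\ \hE[\xi^-\wedge1]\big\}.
\end{equation}
In particular, every indicator in $L^1_G(\Omega)$ is q.s. constant.
\end{theorem}
\begin{proof}
The idea is that the volatility can be chosen so as to freeze $\xi$, from any time on, at a value that depends continuously on that time. It is frozen when this value reaches $0$.

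Both sides of \eqref{ivpineq} are continuous on $L^1_G(\Omega)$. So we may assume that
\[
\xi=\varphi_k(B_{t_1}-B_{t_0},\dots,B_{t_k}-B_{t_{k-1}}),\qquad0=t_0<\dots<t_k=T,
\]
with $\varphi_k$ bounded and $L$-Lipschitz in each argument. Fix $\delta>0$. For each $q$, some matrix of $\Gamma$ satisfies $q'^\top Qq'<\delta$ for all $q'$ near $q$. Since $\Gamma$ is convex, a partition of unity gives a smooth $Q_\delta:\R^d\to\Gamma$, constant for large $|q|$, with $q^\top Q_\delta(q)q\le\delta$ for $|q|\le L$. Put $A=Q_\delta+\delta I$. Let $G_\delta$ and $\hE^\delta$ be associated with the set $\Gamma+\delta I$.

{\bf Step 1:} For $i=k,\dots,1$ and $\mathbf x=(x_1,\dots,x_{i-1})$, let $v_i(t,z;\mathbf x)$ solve \eqref{ql} on $[t_{i-1},t_i]$ with terminal value $\varphi_i(\mathbf x,z)$. Put $\varphi_{i-1}(\mathbf x)=v_i(t_{i-1},0;\mathbf x)$. By induction, these functions are bounded and $L$-Lipschitz in each space argument. Define
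\[
\Phi_t=v_i(t,B_t-B_{t_{i-1}};B_{t_1}-B_{t_0},\dots,B_{t_{i-1}}-B_{t_{i-2}}),\qquad t\in[t_{i-1},t_i].
\]
The process $\Phi$ is continuous and adapted, $\Phi_0$ is a constant, and $\Phi_T=\xi$.

{\bf Step 2:} Since $A$ takes values in $\Gamma+\delta I$ and $|\partial_zv_i|\le L$, equation \eqref{ql} gives
\[
\partial_t\phi(v_i)+G_\delta(\partial^2_{zz}\phi(v_i))\ge\tfrac12\phi''(v_i)\langle A(\partial_zv_i)\partial_zv_i,\partial_zv_i\rangle\ge-\rho,
\]
where $\rho=\frac12\|\phi''\|_\infty(1+L^2)\delta$. So $\phi(v_i)-\rho(T-t)$ is a subsolution of the backward $G_\delta$-heat equation. The process $\Xi_t=\hE^\delta_t[\phi(\xi)]$ is defined by the same recursion as $\Phi$, with the $G_\delta$-heat equation in place of \eqref{ql} and with terminal function $\phi\circ\varphi_k$. Comparison on each interval and backward induction give
\[
\Xi_t\ge\phi(\Phi_t)-\rho(T-t)\quad\text{for all $t\le T$ and all paths.}
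\]

{\bf Step 3:} Let $\nu=\inf\{t:\Phi_t=0\}\wedge T$. Suppose first that $\Phi_0\le0$. By continuity, $\Phi_\nu=0$ on $\{\xi>0\}$, so $\phi(\Phi_\nu)\ge\xi^+\wedge1$. The process $\Xi$ is bounded and continuous. By Theorem \ref{rep}, it is a supermartingale along $B^Q$ for every progressively measurable $Q$ with values in $\Gamma+\delta I$. Optional stopping at $\nu$, followed by a supremum over $Q$, yields
\[
\hE^\delta[\phi(\xi)]\ge\hE^\delta[\xi^+\wedge1]-\rho T.
\]
If $\Phi_0\ge0$, the same holds with $\xi^-$. Thus \eqref{ivpineq} holds for $\hE^\delta$ up to the error $\rho T$.

The operator norm of $(Q+\delta I)^{1/2}-Q^{1/2}$ is at most $\sqrt\delta$. So Theorem \ref{rep} shows that $\hE^\delta\to\hE$ on $L_{ip}$ as $\delta\to0$, and \eqref{ivpineq} follows. For the last claim, take $\xi=2\mathbf 1_D-1$ and $\phi$ supported in $(-1,1)$.
\end{proof}

\begin{theorem}\label{failure}
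Suppose that \emph{(N)} fails. Let $n=2$ and $U=[-1,1]$. There are smooth Lipschitz coefficients $b,\sigma$, with $h=0$, that satisfy \eqref{diss} with $\eta=1/2$, and a function $\psi\in C_c^\infty(\R^2)$, such that the following holds for $F=-y+\psi(x)$. The value function $V$ is not a viscosity solution of \eqref{hjbi}, and at some point $x_0$,
\[
V(x_0)>\inf_{u\in\cU}\GG_1^{x_0,u}[V].
\]
\end{theorem}
\begin{proof}
Choose $e\in\R^d$ and $Q_0\in\Gamma$ with $e^\top Q_0e>0$. For $i=1,2,3$, let $j_i\ge0$ be smooth, with compact support in $(i-1,i)$ and integral $1$. Put $k_i(s)=s\,j_i(-\log s)$ for $s>0$, and $k_i(s)=0$ otherwise. Let $\phi\ge0$ be smooth, supported in $(-1,1)$, with $\phi(0)=1$. Consider
\begin{gather*}
dX^1=-X^1dt,\qquad dX^2=(-X^2+\varepsilon k_2(X^1)u)dt+\varepsilon k_1(X^1)\langle e,dB\rangle,\\
\psi(x)=k_3(x^1)\phi\big(x^2/(\varepsilon x^1)\big).
\end{gather*}
The left side of \eqref{diss} is at most $(-1+C\varepsilon)|x-x'|^2$ for $\varepsilon\le1$. Fix $\varepsilon>0$ so small that \eqref{diss} holds with $\eta=1/2$. Assumptions (A1)--(A3) hold with $p=0$, $\ell=0$ and $\mu=1>\lambda_0$.

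Start from $x_0=(1,0)$. Then $X^1_t=e^{-t}$, and $R_t=X_t^2/(\varepsilon X^1_t)$ satisfies
\[
dR_t=j_1(t)\langle e,dB_t\rangle+j_2(t)u_tdt.
\]
For $t\ge2$ it equals $\xi^u=\beta+\int_1^2j_2u\,dt$, where $\beta=\int_0^1j_1\langle e,dB\rangle$. Hence
\[
J(x_0,u)=c\,\hE[\phi(\xi^u)],\qquad c=\int_2^3e^{-2t}j_3(t)dt>0.
\]
For $u\in\cU$ we have $\xi^u\in L^1_G(\Omega)$ and $|\xi^u-\beta|\le1$. Along $B^{Q_0}$, the variable $\beta$ is a non-degenerate centered Gaussian. Theorem \ref{ivp} therefore gives
\[
V(x_0)\ge c\,P\big(\beta(B^{Q_0})\ge2\big)>0.
\]

Now start from $(e^{-1},z)$. No noise acts any more. The constant control equal to $1$ if $z\ge0$, and to $-1$ if $z<0$, makes $|R|\ge1$ whenever $k_3(X^1)\ne0$. Thus $V(e^{-1},z)=V^s(e^{-1},z)=0$ for every $z$. From $x_0$ no cost accrues before time $1$, and $X^1_1=e^{-1}$. So $\GG^{x_0,u}_1[V]=\GG_1^{x_0,u}[V^s]=0$ for every $u$, which proves the stated inequality.

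Finally, Theorem \ref{dpp} gives $V^s(x_0)=0$, so $V\ne V^s$. Since $V\in\cC_0$, Theorem \ref{main} shows that $V$ is not a viscosity solution.
\end{proof}

\begin{remark}{\upshape
Here $F$ does not depend on $\zeta$, so $\alpha_2$ may be taken arbitrarily small. The example therefore satisfies every hypothesis of \cite{HW} except the one on $G$.}
\end{remark}

\appendix
\section{Appendix}
\subsection{The proof of Theorem \ref{gbsdethm}}
\begin{proof}
Continuous functions of $(X,u)$ with polynomial growth belong to every $M^q_G(0,T)$, by approximation with Lipschitz functions. So Theorem \ref{hjps} applies on each finite interval.

Let $(Y,Z,K)\in\mathfrak S_G^2(0,T)$ solve \eqref{gbsde} on $[0,T]$. Let $y^Q$ solve the backward equation in \eqref{fb} with terminal value $Y_T(B^Q)$. We claim that
\begin{equation}\label{2bsde}
Y_t(B^Q)=\esssup_{Q'\in\cA(t,Q)}y^{Q'}_t.
\end{equation}
The argument is that of \cite{STZ12}. Along $B^{Q'}$, the pair $(Y,ZQ'^{1/2})$ solves the same equation as $y^{Q'}$, with the extra term $-dK$. Linearization gives
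\[
Y_t-y_t^{Q'}=E\Big[\int_t^T\Lambda_s\,d(-K_s)\,\Big|\,\cG_t\Big],
\]
where $\Lambda>0$ solves a linear equation with bounded coefficients and $\Lambda_t=1$. By H\"older's inequality,
\[
0\le Y_t-y^{Q'}_t\le C\,E[K_t-K_T|\cG_t]^{1/3}\,E[(K_t-K_T)^2|\cG_t]^{1/3}.
\]
By Theorem \ref{rep}, the last conditional expectation is at most $\hE_t[(K_t-K_T)^2](B^Q)$, which is finite. The first has essential infimum $0$ over $Q'$, because $K$ is a $G$-martingale. This proves \eqref{2bsde}.

By \eqref{2bsde}, Lemma \ref{lin} and \eqref{cond}, any two solutions on $[0,T]$ satisfy
\begin{equation}\label{contr}
|Y_T-Y_T'|\le Nw(X_T)\quad\Longrightarrow\quad|Y_t-Y'_t|\le CNe^{-\kappa(T-t)}w(X_t)
\end{equation}
for every constant $N$. In the same way, the solution $Y^T$ with value $0$ at time $T$ satisfies $|Y^T_t|\le Cw(X_t)$. Hence $Y^T_t$ converges in every $L^q_G(\Omega_t)$, as $T\to\infty$, to a limit $\bar Y_t$ with
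\[
|\bar Y_t|\le Cw(X_t),\qquad|\bar Y_t-Y^T_t|\le Ce^{-\kappa(T-t)}w(X_t).
\]
Solve the $G$-BSDE on $[0,k]$ with terminal value $\bar Y_k$. By \eqref{contr}, its first component at time $t$ is $\bar Y_t$. By Theorem \ref{hjps}, these solutions are consistent in $k$, which gives existence.

By \eqref{contr}, any solution with $|Y_t|\le Cw(X_t)$ has $Y_t=\bar Y_t$, and Theorem \ref{hjps} then determines $(Z,K)$. Finally, \eqref{2bsde} gives $Y_0^T=\GG_T^{x,u}[0]$, so $Y_0=J(x,u)$.
\end{proof}

\subsection{The control problem on a finite horizon}
We begin with comparison. Since $F$ is only continuous in $x$, we use a convex change of the unknown, a device familiar from quadratic equations \cite{Kob}.

\begin{lemma}\label{comparison}
The comparison statement of Theorem \ref{finite} holds.
\end{lemma}
\begin{proof}
Suppose that $v_1>v_2$ at some point with $t<T$. Choose $m$ with $v_1\le Cw_m$ and $v_2\ge-Cw_m$ on $[0,T]$. For large $N$, the function $\chi=e^{Nt}w_{m+1}(x)+(T-t)^{-1}$ satisfies $\partial_t\chi\ge\cL^*\chi+1$. By (A3), $v=v_1-\varepsilon\chi$ is then a subsolution of
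\[
\partial_tv+\varepsilon=\cH[v].
\]
Fix $\varepsilon>0$ so small that $3\vartheta:=\sup(v-v_2)>0$. There is a compact cylinder $D=[0,T']\times\{|x|\le R\}$, with $T'<T$, such that $v\le v_2$ outside its interior.

Let $\tilde v=v+\delta e^v$, where $\delta>0$ is so small that $\delta e^v\le\vartheta\wedge1$ on $D$. The maximum of $\tilde v-v_2$ on $D$ is at least $3\vartheta$ and is attained only in the interior. Maximize
\[
\tilde v(t,x)-v_2(t,x')-\tfrac k2|x-x'|^2
\]
over $(t,x),(t,x')\in D$. For large $k$ the maximum points are interior, and $k|x-x'|^2\to0$ as $k\to\infty$. The values $r=v(t,x)$ and $r'=v_2(t,x')$ at these points satisfy $r>r'$. So they lie in the compact interval $I=[\min_Dv_2,\max_Dv]$, which does not depend on $\delta$ or $k$.

Put $q=k(x-x')$, and let primes denote evaluation at $x'$. The theorem on sums \cite[Theorem 8.3]{CIL} provides $(\beta,q,A)$ in the closed parabolic superjet of $\tilde v$ and $(\beta,q,A')$ in the closed parabolic subjet of $v_2$ such that, for all $a$ and $Q$,
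\[
\tr[\Sigma\Sigma^\top A]-\tr[\Sigma'\Sigma'^\top A']\le3k|\Sigma-\Sigma'|^2\le Ck|x-x'|^2.
\]
Write $\rho=\delta e^r\le1$ and $\zeta=q\Sigma$. The corresponding jet of $v$ is
\[
(1+\rho)^{-1}\big(\beta,\ q,\ A-\rho(1+\rho)^{-2}q\otimes q\big).
\]
Multiplying the subsolution inequality by $1+\rho$, we obtain
\[
\beta+\varepsilon\le\min_a\max_Q\Big\{\tfrac12\tr[\Sigma\Sigma^\top A]+\langle q,\bar b\rangle+(1+\rho)F\Big(x,r,\frac\zeta{1+\rho},a,Q\Big)-\frac\rho8|\zeta|^2\Big\}.
\]
We omit $a,Q$ from now on. By (A3), with $C_0$ independent of $\delta$ and $k$,
\[
(1+\rho)F\Big(x,r,\frac\zeta{1+\rho}\Big)-F(x,r,\zeta)\le C\rho(1+|\zeta|)\le C_0\rho+\frac\rho{16}|\zeta|^2.
\]
Since $r>r'$, (A3) also gives $F(x',r',q\Sigma')\ge F(x',r,\zeta)-Ck|x-x'|^2$. Subtracting the supersolution inequality $\beta\ge\cH(x',r',q,A')$ yields
\[
\varepsilon\le Ck|x-x'|^2+C_0\rho+\sup_{a,Q,\zeta}\Big\{F(x,r,\zeta)-F(x',r,\zeta)-\frac\rho{16}|\zeta|^2\Big\}.
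\]
For fixed $\delta$ we have $\rho\ge\delta e^{\min I}$, and the difference of the two values of $F$ is at most $C(1+|\zeta|)$. So the expression in braces is negative outside a bounded set of $\zeta$ that does not depend on $k$. On that set the difference tends to zero uniformly as $k\to\infty$. We conclude that $\varepsilon\le C_0\delta e^{\max I}$, which is false for small $\delta$.
\end{proof}

For $\tau>0$ and $\psi\in\cC_{pol}$, use constant controls to define
\[
R_\tau\psi(x,a)=\GG^{x,a}_\tau[\psi],\qquad\cT_\tau\psi(x)=\min_{a\in U}R_\tau\psi(x,a).
\]
By Lemma \ref{stab} and \eqref{apriori}, $R_\tau\psi$ is continuous and $\cT_\tau$ maps $\cC_{pol}$ into itself. By Lemma \ref{lin}, $\cT_\tau$ is monotone. Let $\cU_\tau$ be the set of step controls on the grid $t_i=i\tau$.

\begin{lemma}\label{discrete}
For $\phi\in\cC_{pol}$ and $k\ge1$,
\[
\cT_\tau^k\phi(x)=\inf_{u\in\cU_\tau}\GG^{x,u}_{k\tau}[\phi]=\inf_{u\in\cU_\tau\cap\cV}\GG^{x,u}_{k\tau}[\phi].
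\]
\end{lemma}
\begin{proof}
Put $\phi_i=\cT_\tau^{k-i}\phi$. For $u\in\cU_\tau$ and $Q\in\cA$, let $y^i=y^{x,u,Q}[t_i,\phi_i]$, so that $y^0_0=\phi_0(x)$. On $[0,t_i]$, the processes $y^{i+1}$ and $y^i$ solve the same equation, with terminal values $y^{i+1}_{t_i}$ and $\phi_i(X_{t_i})$. By the flow property, $y^{i+1}_{t_i}$ equals $y_0[\tau,\phi_{i+1}]$ computed for the initial point $X_{t_i}$, the constant control $u_{t_i}$ and the shifted $Q$. Fix $\varepsilon>0$.

{\bf Step 1:} Let $u\in\cU_\tau$. By continuity, there are a countable Borel partition $(D_{ij})_j$ of $\R^n\times U$ and processes $Q^{ij}\in\cA$ such that
\[
y_0^{x',a,Q^{ij}}[\tau,\phi_{i+1}]\ge R_\tau\phi_{i+1}(x',a)-\varepsilon\ge\phi_i(x')-\varepsilon\quad\text{for }(x',a)\in D_{ij}.
\]
Define $Q$ successively on the intervals $[t_i,t_{i+1})$. On the event $\{(X_{t_i},u_{t_i}(B^Q))\in D_{ij}\}$, use $Q^{ij}$ evaluated along $W_{t_i+\cdot}-W_{t_i}$. This event depends only on the part of $Q$ already defined. Then $y^{i+1}_{t_i}\ge\phi_i(X_{t_i})-\varepsilon$, and Lemma \ref{lin} gives $y_0^{i+1}\ge y_0^i-\varepsilon$. Hence $\GG^{x,u}_{k\tau}[\phi]\ge\phi_0(x)-k\varepsilon$.

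{\bf Step 2:} We construct a nearly optimal $u\in\cU_\tau\cap\cV$. Suppose that $u$ has been defined on $[0,t_i)$. Then $X_{t_i}$ is an $\mathcal F_{t_i}$-measurable function of $B^Q$ that does not depend on $Q$, as one sees by Picard iteration with the pathwise integral of \cite{Kar}. Since its moments are bounded in $Q$, there is a finite-valued $\mathcal F_{t_i}$-measurable $\xi_i$ with $\hE|X_{t_i}-\xi_i|$ as small as we wish. If $\cV=\cU$, then $X_{t_i}\in L^1_G(\Omega_{t_i})$, and by Lemma \ref{partition} we take $\xi_i$ elementary.

Let $a_i(x')$ be a minimizer of $R_\tau\phi_{i+1}(x',\cdot)$, and put $u=a_i(\xi_i)$ on $[t_i,t_{i+1})$. After time $t_k$, let $u$ be constant. Then $u\in\cU_\tau\cap\cV$. For every $Q$,
\[
y^{i+1}_{t_i}-\phi_i(X_{t_i})\le e_i:=R_\tau\phi_{i+1}(X_{t_i},a_i(\xi_i))-\phi_i(X_{t_i}).
\]
The error $e_i$ is nonnegative and bounded by a polynomial in $|X_{t_i}|$. By the local uniform continuity of $R_\tau\phi_{i+1}$, it is small when $X_{t_i}$ is bounded and $\xi_i$ is close to it. So we can choose $\xi_i$ with $\hE[e_i^2]\le\varepsilon^2$. Lemma \ref{lin} gives $y_0^{i+1}\le y_0^i+C\varepsilon$, with $C$ independent of $Q$ and $\varepsilon$. Hence $\GG^{x,u}_{k\tau}[\phi]\le\phi_0(x)+Ck\varepsilon$.
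\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Comparison and uniqueness follow from Lemma \ref{comparison}. Put $v_\tau(k\tau,x)=\cT_\tau^k\phi(x)$. By Lemma \ref{discrete} and \eqref{apriori}, there is $m$ such that $|v_\tau|\le C_Tw_m$ on $[0,T]$, uniformly in $\tau$. Let $\overline v(t,x)$ and $\underline v(t,x)$ be the upper and lower limits of $v_\tau(t',x')$ as $\tau\to0$ and $(t',x')\to(t,x)$, with $t'$ on the grid.

{\bf Step 1:} Lemma \ref{lin} with $y'\equiv\phi(x_0)$ shows that $\GG_t^{x,u}[\phi]\to\phi(x_0)$ as $(t,x)\to(0,x_0)$, uniformly in $u$. By Lemma \ref{discrete}, $\overline v=\underline v=\phi$ at $t=0$.

{\bf Step 2:} Let $\varphi(t,x)$ be smooth, with derivatives of polynomial growth. Let $(t_\tau,x_\tau,c_\tau)\to(t,x,0)$ and $\psi_\tau=\varphi(t_\tau-\tau,\cdot)+c_\tau$. We claim that
\begin{equation}\label{cons}
\cT_\tau\psi_\tau(x_\tau)=\psi_\tau(x_\tau)+\tau\cH[\varphi](t,x)+o(\tau).
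\end{equation}
Let $\gamma(a,Q)$ be the expression in braces in $\cH[\varphi](t,x)$, and put $\gamma(a)=\max_Q\gamma(a,Q)$. Use Lemma \ref{lin} to compare $y^{x_\tau,a,Q}[\tau,\psi_\tau]$ with $y'_s=\psi_\tau(X_s)+(\tau-s)\gamma(a)$. The terminal values agree. By It\^o's formula,
\begin{align*}
\Delta_s&=\cL^{a,Q_s}\psi_\tau(X_s)+F\big(X_s,y'_s,\partial_x\psi_\tau(X_s)\Sigma(X_s,a,Q_s),a,Q_s\big)-\gamma(a)\\
&=\gamma(a,Q_s)-\gamma(a)+o(1),
\end{align*}
where $o(1)$ tends to zero in $L^2(P)$, uniformly in $s\le\tau$, $a$ and $Q\in\cA$. So $y_0\le y'_0+o(\tau)$ for every $Q$, and $y_0=y_0'+o(\tau)$ when $Q$ is a constant maximizer of $\gamma(a,\cdot)$. Taking the supremum over $Q$ and the minimum over $a$ proves \eqref{cons}.

{\bf Step 3:} We follow \cite{BS}. Let $\overline v-\varphi$ have a strict local maximum, equal to $0$, at $(t,x)$ with $0<t<T$. Modify $\varphi$ away from this point so that the maximum is strict and global on $[0,T]\times\R^n$, and $\varphi=(C_T+1)w_m$ for large $|x|$. Along a subsequence, maximum points $(t_\tau,x_\tau)$ of $v_\tau-\varphi$ tend to $(t,x)$, and the maxima $c_\tau$ tend to $0$. By monotonicity,
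\[
\varphi(t_\tau,x_\tau)+c_\tau=\cT_\tau\big(v_\tau(t_\tau-\tau,\cdot)\big)(x_\tau)\le\cT_\tau\psi_\tau(x_\tau).
\]
Then \eqref{cons} gives $\partial_t\varphi\le\cH[\varphi]$ at $(t,x)$. Thus $\overline v$ is a subsolution, and in the same way $\underline v$ is a supersolution. By Lemma \ref{comparison}, $v:=\overline v=\underline v$ is a continuous solution, and $\cT^k_{T/k}\phi\to v(T,\cdot)$ as $k\to\infty$.

{\bf Step 4:} By Lemma \ref{discrete}, $S_T\phi\le\cT_{T/k}^k\phi$, so $S_T\phi\le v(T,\cdot)$. Conversely, let $u\in\cV$. There are $u^k\in\cU_{T/k}$ with $\hE\int_0^T|u_s-u_s^k|ds\to0$. For a step control, sample it at the grid points. For $u\in\cU$, first approximate it by step processes and project these measurably onto $U$. Lemmas \ref{stab} and \ref{discrete} now give
\[
\GG_T^{x,u}[\phi]=\lim_k\GG^{x,u^k}_T[\phi]\ge\lim_k\cT^k_{T/k}\phi(x)=v(T,x).
\]
Hence $S_T\phi=v(T,\cdot)$.
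\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, Asymptotic Anal. 4 (1991), 271--283.
\bibitem{BDHPS} P. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica, $L^p$ solutions of backward stochastic differential equations, Stochastic Process. Appl. 108 (2003), 109--129.
\bibitem{BH} P. Briand, Y. Hu, Stability of BSDEs with random terminal time and homogenization of semilinear elliptic PDEs, J. Funct. Anal. 155 (1998), 455--494.
\bibitem{BCQ} R. Buckdahn, P. Cardaliaguet, M. Quincampoix, A representation formula for the mean curvature motion, SIAM J. Math. Anal. 33 (2001), 827--846.
\bibitem{CTT} J. Claisse, D. Talay, X. Tan, A pseudo-Markov property for controlled diffusion processes, SIAM J. Control Optim. 54 (2016), 1017--1029.
\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.
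\bibitem{Datko} R. Datko, Uniform asymptotic stability of evolutionary processes in a Banach space, SIAM J. Math. Anal. 3 (1972), 428--445.
\bibitem{DFKN} S. Della Corte, F. Fuchs, R. C. Kraaij, M. Nendel, A strict comparison principle for integro-differential Hamilton-Jacobi-Bellman equations on domains with boundary, arXiv:2512.04005.
\bibitem{DHP} L. Denis, M. Hu, S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, Potential Anal. 34 (2011), 139--161.
\bibitem{FS} W. H. Fleming, P. E. Souganidis, On the existence of value functions of two-player, zero-sum stochastic differential games, Indiana Univ. Math. J. 38 (1989), 293--314.
\bibitem{HJ} M. Hu, S. Ji, Dynamic programming principle for stochastic recursive optimal control problem driven by a $G$-Brownian motion, Stochastic Process. Appl. 127 (2017), 107--134.
\bibitem{HJPS} M. Hu, S. Ji, S. Peng, Y. Song, Backward stochastic differential equations driven by $G$-Brownian motion, Stochastic Process. Appl. 124 (2014), 759--784.
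\bibitem{HW} M. Hu, F. Wang, Stochastic optimal control problem with infinite horizon driven by $G$-Brownian motion, ESAIM Control Optim. Calc. Var. 24 (2018); arXiv:1606.01491.
\bibitem{HWZ} M. Hu, F. Wang, G. Zheng, Quasi-continuous random variables and processes under the $G$-expectation framework, Stochastic Process. Appl. 126 (2016), 2367--2387.
\bibitem{HuangWei} S. Huang, Q. Wei, Infinite-horizon non-autonomous zero-sum stochastic recursive differential games and HJBI equations, arXiv:2605.12926.
\bibitem{Kar} R. L. Karandikar, On pathwise stochastic integration, Stochastic Process. Appl. 57 (1995), 11--18.
\bibitem{Kob} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, Ann. Probab. 28 (2000), 558--602.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968, Chapter VI.
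\bibitem{Li} X. Li, Dynamic programming principle for stochastic optimal control problem under degenerate $G$-expectation, arXiv:2210.09869.
\bibitem{Lieb} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996, Chapters XI--XII.
\bibitem{LRTY} Y. Lin, Z. Ren, N. Touzi, J. Yang, Second order backward SDE with random terminal time, arXiv:1802.02260.
\bibitem{LSW} Y. Lin, Y. Sun, F. Wang, Infinite horizon quadratic backward stochastic differential equations driven by $G$-Brownian motion, arXiv:2509.05706.
\bibitem{LWW} S. Luo, Q. Wei, Y. Wen, Infinite-horizon stochastic recursive differential games with jumps: nonautonomous coefficients and nonzero terminal values, arXiv:2611.04143.
\bibitem{P92} S. Peng, A generalized dynamic programming principle and Hamilton-Jacobi-Bellman equation, Stochastics Stochastics Rep. 38 (1992), 119--134.
\bibitem{P19} S. Peng, Nonlinear Expectations and Stochastic Calculus under Uncertainty, Springer, 2019.
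\bibitem{ST} H. M. Soner, N. Touzi, A stochastic representation for mean curvature type geometric flows, Ann. Probab. 31 (2003), 1145--1165.
\bibitem{STZ11} H. M. Soner, N. Touzi, J. Zhang, Martingale representation theorem for the $G$-expectation, Stochastic Process. Appl. 121 (2011), 265--287.
\bibitem{STZ12} H. M. Soner, N. Touzi, J. Zhang, Wellposedness of second order backward SDEs, Probab. Theory Related Fields 153 (2012), 149--190.
\bibitem{Tang} Q. Tang, Stochastic recursive optimal control problem with monotonicity conditions under $G$-framework, arXiv:2508.17731.
\end{thebibliography}

\end{document}
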